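\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\mm{\mathcal{M}}
\def\LL{\mathcal{L}}
\def\BB{\hat{\mathcal{B}}}
\def\ii{\mathrm{i}}
\def\sq{\mathsf{q}}
\def\sh{\mathsf{h}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\deldelbar{\partial\overline{\partial}}

\numberwithin{equation}{section}

\begin{document}

\title[A closed formula for Zhang's $\lambda$-invariant]{A closed formula for Zhang's $\lambda$-invariant and the Morita isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
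R. de Jong proved that Zhang's invariant $(8g+4)\lambda$ and the Hain--Reed invariant $\beta$ differ by a constant on the moduli space of curves of genus $g$. We prove an exact form of this theorem. For every compact Riemann surface we express $\lambda$ in terms of periods, harmonic volumes and an explicit holomorphic function $\Xi$ on Teichm\"uller space, and we show that $\Xi$ is the Morita isomorphism on which the definition of $\beta$ rests. We compute the leading coefficient of $\Xi$ at the boundary. As an application, we show that near a maximally degenerate curve the tropical approximation of $\lambda$ has an exponentially small error.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\geq 2$. Let $\eta_1,\ldots,\eta_g$ be holomorphic differentials, orthonormal for the product $\frac{\ii}{2}\int_X\eta\wedge\overline{\eta}'$. Put $\eta_{mn}=\frac{\ii}{2}\eta_m\wedge\overline{\eta}_n$ and $\mu_X=\frac1g\sum_m\eta_{mm}$, and let $G$ be the Arakelov Green's function of $X$.

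\begin{definition}\emph{(S. Zhang \cite{zh}, N. Kawazumi \cite{kaw})}
The $\varphi$-invariant and the $\lambda$-invariant of $X$ are
\[ \varphi=-2\sum_{m,n}\int_{X\times X}\log G(x,y)\,\eta_{mn}(x)\,\eta_{nm}(y)\,,\qquad
\lambda=\frac{g-1}{6(2g+1)}\varphi+\frac1{12}\delta\,. \]
Here $\delta=\delta_F-4g\log(2\pi)$, and $\delta_F$ is the invariant of Faltings \cite{fa}.
\end{definition}

Write $H=H_1(X,\zz)$. The Ceresa cycle defines a normal function $\nu$ on $\mm_g$ with values in the intermediate jacobian of $\wedge^3H/H$, and this jacobian carries a metrized biextension line bundle $\BB$. By a theorem of S. Morita there is an isomorphism $\nu^*\BB\cong\LL^{\otimes 8g+4}$, where $\LL$ is the determinant of the Hodge bundle. Having chosen such an isomorphism, R. Hain and D. Reed \cite{hr} define
\[ \beta=\log\bigl(\|\cdot\|_{\mathrm{biext}}/\|\cdot\|_{\mathrm{Hdg}}\bigr)\,. \]
The main theorem of de Jong's paper \cite{dj} states that $(8g+4)\lambda-\beta$ is constant. It is proved by comparing second variations.

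That argument does not exhibit the Morita isomorphism. It leads to the value of $\lambda$ on the hyperelliptic locus, where $\nu$ vanishes and the isomorphism is given by the discriminant (\cite{dj}, Theorem 1.7). The comparison has since been related to the line bundle that computes heights of Gross--Schoen cycles \cite{djgs} \cite{gz}. For a general curve, R. Wilms \cite{wi} has expressed $\varphi$ and $\delta$ by integrals of logarithms of norms of theta functions and their derivatives, taken over the jacobian and over the theta divisor.

In this paper we write down the Morita isomorphism on all of $\mm_g$. As a result we obtain $\lambda$ for every curve, with no Green's function and no undetermined constant.

We need some notation. Mark $X$ by a canonical system of loops $A_l,B_l$. Cutting $X$ along the $A_l$ gives a sphere with $2g$ holes $\Sigma$, with oriented boundary $\sum_l(A_l-A'_l)$ and gluing maps $\gamma_l\colon A_l\to A'_l$. Fix an interior point $o$ of $\Sigma$ and a local coordinate $z$ centered at $o$. Let $\omega_j$ be the holomorphic differentials with $\oint_{A_l}\omega_j=2\pi\ii\,\delta_{jl}$, and put
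\[ \tau_{jl}=\oint_{B_l}\omega_j\,,\qquad Y=-\re\tau\,,\qquad w_j=\int_o\omega_j\,,\qquad u_j=\re w_j\,. \]
The matrix $Y$ is positive definite, and the $u_j$ are single-valued on $\Sigma$. We raise and lower indices with $Y$, we write $|\cdot|$ for the resulting norms of tensors, and we sum over repeated upper and lower indices. The letter $l$ is only summed when this is indicated.

If $a,b$ are primitives of holomorphic $1$-forms near a loop $A$ with initial point $x_0$, their symbol in the sense of Beilinson and Deligne \cite{de} is
\[ \langle a,b\rangle_A=\frac1{2\pi\ii}\left(\oint_A a\,db-b(x_0)\oint_A da\right). \]
We write $\langle a,b\rangle_l$ for the mean of the symbols along $A_l$ and $A'_l$, and define
\begin{gather*}
M^l{}_{jk}=\re\langle w_j,w_k\rangle_l\,,\qquad m_k=M^j{}_{jk}\,,\qquad
R^i{}_{jk}=M^i{}_{jk}-\frac{\delta^i_jm_k-\delta^i_km_j}{g-1}\,,\\
V_{ijk}=\frac1{2\pi}\left(\int_\Sigma u_i\,du_j\wedge du_k-\sum_lY_{il}\oint_{A_l}u_j\,du_k\right).
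\end{gather*}
The tensors $R$ and $V$ do not depend on $o$. Together they amount to one half of the real coordinates of B. Harris's harmonic volume \cite{ha}. With $R^{\mathrm{alt}}_{ijk}=\frac13(R_{ijk}+R_{jki}+R_{kij})$ we put
\[ \sq(R,V)=2|R|^2-3|R^{\mathrm{alt}}|^2+\tfrac43|V|^2\,. \]

Two further ingredients are required; their existence is checked in Section \ref{prelim}. First, let $W^i{}_j$ be the primitive of a meromorphic $1$-form on $\Sigma$, holomorphic outside $o$, which is determined by
\begin{equation}\label{defW}
\gamma_l^*dW^i{}_j-dW^i{}_j=\delta^i_l\,\omega_j\,,\qquad \oint_{A_l+A'_l}dW^i{}_j=0\,,\qquad W^i{}_j=-\delta^i_j\log z+O(z)\,.
\end{equation}
Second, consider the theta function
\[ \Theta(s)=\sum_{n\in(\frac12+\zz)^g}\exp\bigl(\tfrac12\,{}^tn\tau n+{}^tns\bigr) \]
for the jacobian $\CC^g/(2\pi\ii\zz^g+\tau\zz^g)$. Choose $v\in\CC^g$ with $\re v=-m$ such that $\Theta(v+s)$ vanishes exactly when the class $(g-1)o-s$ is effective. Put
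\[ \mathcal C=\frac1{\mathrm{Wr}}\lim_{z\to0}\frac{\Theta(v+w)}{z^g}\,, \]
where $\mathrm{Wr}$ is the determinant of the first $g$ Taylor coefficients of the $\omega_j/dz$ at $o$. At Weierstrass points $\mathcal C$ is defined by continuity.

\begin{definition}\label{defXi}
We define $\Xi$, up to a constant factor of absolute value one, by
\begin{align*}
\log\Xi&=\frac{8(2g+1)}3\log\mathcal C+\frac{g-1}3\bigl(4\mathcal S+\tr\tau\bigr)\,,\\
\mathcal S&=\sum_l\bigl(\langle W^i{}_l,w_i\rangle_l+2\langle W^i{}_i,w_l\rangle_l\bigr)\,.
\end{align*}
Here and below $\tr$ is the sum of the diagonal entries of a matrix.
\end{definition}

\begin{thm}\label{main}
The function $\Xi$ is independent of $o$ and $z$, and is holomorphic and nowhere zero on Teichm\"uller space. For every marked Riemann surface of genus $g\geq2$ we have
\begin{equation}\label{formula}
(8g+4)\lambda=-\log|\Xi|-(4g+2)\log\det(2\pi Y)-(g-1)\,\sq(R,V)\,.
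\end{equation}
\end{thm}

The last term in (\ref{formula}) is the biextension metric, in the following sense.

\begin{thm}\label{morita}
Over Teichm\"uller space, $\nu^*\BB$ has a holomorphic frame $\mathbf e$ with $\log\|\mathbf e\|=-(g-1)\,\sq(R,V)$. For $g\geq3$ the map
\[ \mathbf e\longmapsto\Xi\cdot(\omega_1\wedge\ldots\wedge\omega_g)^{\otimes 8g+4} \]
descends to an isomorphism $\nu^*\BB\to\LL^{\otimes 8g+4}$ over $\mm_g$. For this isomorphism,
\[ (8g+4)\lambda=\beta\,. \]
\end{thm}

The proofs do not use the theorems of Morita, Kawazumi or de Jong. In particular, applying $\deldelbar$ to (\ref{formula}) gives a new proof of the second variation formula of \cite{dj}, Theorem 1.5. That formula is equivalent to the existence of \emph{some} holomorphic function satisfying (\ref{formula}); the point here is the determination of this function. For $g=2$ we have $R=V=0$, and a comparison with \cite{dj}, Theorem 1.7 identifies $\Xi$ with the square of Igusa's cusp form $\chi_{10}$, normalized to have leading coefficient one. We also obtain $\varphi$ by a single integration over $X$, see Corollary \ref{phi}.

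Our next result shows that the normalization of $\Xi$ is an intrinsic one in every genus. Take distinct points $a_1,b_1,\ldots,a_g,b_g$ of $\CC$ and put $\zeta_j(x)=(x-a_j)/(x-b_j)$. For small non-zero $q_j$, let $X_q$ be the curve uniformized by the Schottky group with generators $\zeta_j\mapsto q_j\zeta_j$. Write $q_{jk}=\zeta_j(a_k)/\zeta_j(b_k)$ and $\|q\|=\max|q_j|$, and let $D$ be the Bloch--Wigner dilogarithm.

\begin{thm}\label{rose}
As $q\to0$ we have, locally uniformly in the $a_j$ and $b_j$,
\[ |\Xi(X_q)|=\prod_j|q_j|^g\prod_{j<k}\bigl|q_{jk}-2+q_{jk}^{-1}\bigr|^2\cdot\bigl(1+O(\|q\|)\bigr)\,. \]
Take $o=\infty$, and let $i,j,k$ denote distinct indices, without summation. Up to $O(\|q\|)$ we have
\begin{gather*}
Y_{jj}=-\log|q_j|\,,\qquad Y_{jk}=-\log|q_{jk}|\,,\\
M^j{}_{jk}=-\tfrac12\log|\zeta_k(a_j)\zeta_k(b_j)|\,,\qquad M^i{}_{jk}=0\,.
\end{gather*}
If the ratios $\log|q_j|/\log|q_k|$ stay bounded, then for every $\varepsilon>0$
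\[ V_{ijk}=-\frac12\sum\pm D\left(\frac{x_i-x_j}{x_k-x_j}\right)+O(\|q\|^{\frac12-\varepsilon})\,. \]
The sum is over the eight choices $x_r\in\{a_r,b_r\}$, with a factor $-1$ for each $b_r$ chosen.
\end{thm}

Thus the constant in de Jong's theorem is the logarithm of the absolute value of the leading coefficient of the chosen Morita isomorphism. Moreover, inserting these values in (\ref{formula}) gives $\lambda(X_q)$ to all orders in $1/\log|q_j|$.

At the deepest points of the boundary the answer becomes very simple. Let $\Gamma$ be a connected trivalent graph of genus $g$. For each vertex take a copy of $\PP^1$, and match its points $0,1,\infty$ with the three half-edges. At each of these points use as local coordinate a M\"obius transformation that permutes $\{0,1,\infty\}$. Let $X_t$ be the curve obtained by gluing along each edge $e$ by the equation $\zeta\zeta'=t_e$ between the two coordinates. Put $\ell_e=-\log|t_e|$ and $\Psi_\Gamma(\ell)=\sum_{\mathcal T}\prod_{e\notin\mathcal T}\ell_e$, where $\mathcal T$ runs over the spanning trees. Let $\lambda(\Gamma,\ell)$ be Zhang's invariant \cite{zh} of the graph $\Gamma$ with edge lengths $\ell_e$.

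\begin{thm}\label{trivalent}
If $t\to0$ with bounded ratios $\ell_e/\ell_{e'}$, then for every $\varepsilon>0$
\[ \lambda(X_t)=\lambda(\Gamma,\ell)-\frac12\log\bigl((2\pi)^g\,\Psi_\Gamma(\ell)\bigr)+O(\|t\|^{1-\varepsilon})\,. \]
\end{thm}

The closest earlier result is due to de Jong and F. Shokrieh (\cite{djs}, Theorem C). For a stable curve over a disk, smooth away from the origin, with period matrix $\Omega(t)$ and weighted dual graph $\overline G$, they prove that
\begin{equation}\label{dJS}
\lambda(X_t)+\lambda(\overline G)\log|t|+\tfrac12\log\det\im\Omega(t)
\end{equation}
extends continuously over $t=0$. Theorems \ref{rose} and \ref{trivalent} determine the limit, and all inverse logarithmic corrections, for the degenerations they cover. Finer asymptotics of $\varphi$ were known for curves with one node \cite{djas} \cite{dgp} and in genus two \cite{pi}, and limit heights for a special family in genus three are studied in \cite{gsp}. We do not treat general stable curves here.

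Several of our ingredients are known. Up to normalization, the forms $dW^i{}_j$ are the first of the integration kernels of B. Enriquez \cite{en}; these are compared with kernels built from the Green's function in \cite{desz}. The quotient $\mathcal C$ appears in the work of J. Fay \cite{fay2}. Formula (\ref{formula}) is analogous to the holomorphic factorization of determinants of Laplacians due to Zograf and to McIntyre and Takhtajan \cite{mt}. The new step is Proposition \ref{energy}, where a sum of two Dirichlet energies is shown to be a boundary term.

\section{Preliminaries}\label{prelim}

Functions and forms on $\Sigma$ are understood to extend a little beyond the boundary. We put $d^c=\frac1{2\pi}{*d}$, so that $dd^c\log|z|$ is the Dirac mass at $z=0$. For real $1$-forms we put $(\alpha,\alpha')=\frac1{2\pi}\int_X\alpha\wedge*\alpha'$. Then
\[ \omega_j=du_j+2\pi\ii\,d^cu_j\,,\quad \oint_{A_l}d^cu_j=\delta_{jl}\,,\quad \gamma_l^*u_j=u_j-Y_{jl}\,,\quad (du_j,du_k)=Y_{jk}\,. \]
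Also $\int_Xdu_j\wedge du_k=0$, and the Gram matrix of the $\omega_j$ is $2\pi Y$.

For harmonic functions $f,f'$ near a loop $A$ we write
\[ [f,f']_A=\oint_A(f\,d^cf'-f'\,d^cf)\,. \]
The integrand is closed, so this depends only on the homotopy class of $A$. If $da$ and $db$ have purely imaginary periods along $A$, an integration by parts gives
\begin{equation}\label{regulator}
\re\langle a,b\rangle_A=[\re a,\re b]_A\,.
\end{equation}
In all our symbols these periods are constants in $\pi\ii\zz$. A change of branch therefore changes a symbol by an imaginary constant. By (\ref{regulator}), $M_{ijk}$ is antisymmetric in $j,k$.

\begin{lem}\label{existW}
The conditions (\ref{defW}) determine a unique form $dW^i{}_j$, and it depends holomorphically on $(X,o)$. The function $U^i{}_j=\re W^i{}_j$ is single-valued on $\Sigma\setminus\{o\}$.
\end{lem}

\begin{proof}
The jump conditions form a Cousin problem for the sheaf $\omega_X(o)$. It is solvable because $H^1(X,\omega_X(o))=0$, and for the same reason it is solvable in families over a Stein base. Two solutions differ by an element of $H^0(X,\omega_X(o))=H^0(X,\omega_X)$. Hence exactly one solution satisfies $\oint_{A_l}dW^i{}_j=-\pi\ii\,\delta^i_l\delta_{jl}$ for all $l$, which is the second condition. Its residue at $o$ is $-\delta^i_j$ by the residue theorem on $\Sigma$, and all its periods are imaginary.
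\end{proof}

We write $T=U^j{}_j$. There are real constants $\kappa^i{}_{jl}$ such that
\begin{equation}\label{jumpU}
\gamma_l^*U^i{}_j=U^i{}_j+\delta^i_l\bigl(u_j-\tfrac12Y_{jl}\bigr)+\kappa^i{}_{jl}\,.
\end{equation}
To evaluate boundary integrals we interpolate between the two sides of each cut. Near $A_l$ and for $0\leq t\leq1$ put
\[ u_j(t)=u_j-tY_{jl}\,,\qquad U^i{}_j(t)=U^i{}_j+\delta^i_l\bigl(tu_j-\tfrac12t^2Y_{jl}\bigr)+t\kappa^i{}_{jl}\,. \]
At $t=1$ these are the pullbacks by $\gamma_l$. Their $t$-derivatives satisfy
\begin{equation}\label{flow}
\dot u_j=-Y_{jl}\,,\qquad \dot u^j=-\delta^j_l\,,\qquad \dot U^i{}_j=\delta^i_lu_j+\kappa^i{}_{jl}\,.
\end{equation}
So if a $1$-form $\Phi$ is a polynomial in $u$, $U$ and their differentials, then
\begin{equation}\label{boundary}
\oint_{\partial\Sigma}\Phi=-\sum_l\int_0^1\left(\oint_{A_l}\dot\Phi\right)dt\,.
\end{equation}
The bracket $[u_j(t),u_k(t)]_{A_l}$ is an affine function of $t$, and we have
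\begin{equation}\label{means}
\int_0^1[u_j(t),u_k(t)]_{A_l}\,dt=M^l{}_{jk}\,,\qquad \oint_{A_l}d^cU^i{}_j(t)=\bigl(t-\tfrac12\bigr)\delta^i_l\delta_{jl}\,.
\end{equation}
In particular, constant multiples of $d^cU^i{}_j$ in $\dot\Phi$ contribute nothing to (\ref{boundary}).

\begin{lem}\label{reciprocity}
We have $\kappa^i{}_{jk}=-M^i{}_{jk}$.
\end{lem}

\begin{proof}
The form $\Phi=U^i{}_j\,d^cu_k-u_k\,d^cU^i{}_j$ is closed on $\Sigma\setminus\{o\}$. Its period around $o$ is zero because $u_k(o)=0$. By (\ref{flow}),
\[ \dot\Phi=\delta^i_l(u_j\,d^cu_k-u_k\,d^cu_j)+\kappa^i{}_{jl}\,d^cu_k+Y_{kl}\,d^cU^i{}_j\,. \]
Now (\ref{boundary}) and (\ref{means}) give $0=M^i{}_{jk}+\kappa^i{}_{jk}$.
\end{proof}

Let $\rho=\lim_{x\to o}G(x,o)/|z(x)|$, so that the Arakelov norm of $dz$ at $o$ is $\rho^{-1}$. The next proposition combines Riemann's description of his vector of constants with the definition of $\delta_F$.

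\begin{prop}\label{delta}
A vector $v$ as in the Introduction exists. The function $\mathcal C$ is, up to sign, holomorphic and nowhere zero in $(X,o,z)$, and
\begin{equation}\label{deltaformula}
\frac\delta8=-\log|\mathcal C|-\frac34\log\det(2\pi Y)+\frac12|m|^2-\frac{g(g-1)}2\log\rho\,.
\end{equation}
\end{prop}

\begin{proof}
By Riemann's theorem, the condition on the zeros of $\Theta(v+s)$ determines $v$ modulo periods, holomorphically in $(X,o)$. Assume that $o$ is not a Weierstrass point. Then $f=\Theta(v+w)$ vanishes only at $o$. For the standard basis vectors $e_l$ we have
\[ \Theta(s+2\pi\ii e_l)=-\Theta(s)\,,\qquad \Theta(s+\tau e_l)=\exp(-\tfrac12\tau_{ll}-s_l)\,\Theta(s)\,. \]
Hence $-d\log f$ jumps by $\omega_l$ under $\gamma_l$, and its period along $A_l$ is an odd multiple of $\pi\ii$. Replacing $v$ by $v+\tau n$ adds $2\pi\ii n_l$ to this period, so we may take all these periods to be $-\pi\ii$. The uniqueness in Lemma \ref{existW} then shows that $-\log|f|-T$ is constant. The jump of $-\log|f|$ is $u_l-\frac12Y_{ll}+\re v_l$. Comparing with (\ref{jumpU}) and using Lemma \ref{reciprocity}, we get $\re v=-m$. By continuity, $v$ can be chosen in this way for every $o$. It is then unique modulo $2\pi\ii\zz^g$.

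The invariant $\delta_F$ is defined (\cite{fa}, p.~402) by
\[ \|\theta\|(x_1+\cdots+x_g-y)=e^{-\delta_F/8}\,\frac{\|\det\eta_j(x_k)\|_{\mathrm{Ar}}}{\prod_{j<k}G(x_j,x_k)}\prod_jG(x_j,y)\,. \]
Letting all $x_j$ tend to $o$, we obtain
\[ \det(Y/2\pi)^{1/4}\,e^{-\frac12|u(y)-m|^2}\,|f(y)|=e^{-\delta_F/8}\,\frac{|\mathrm{Wr}|\,\rho^{-g(g+1)/2}}{\det(2\pi Y)^{1/2}}\,G(o,y)^g\,. \]
Dividing by $|z(y)|^g$ and letting $y\to o$ gives (\ref{deltaformula}). This equation shows that $\mathcal C^{\pm1}$ is locally bounded near Weierstrass points, so both functions extend holomorphically there.
\end{proof}

\section{An exact form of Kawazumi's result}

Kawazumi \cite{kaw} computes the difference between the second variation of $\varphi$ and a multiple of the curvature of the Arakelov metric on the universal curve. In this section we compute the corresponding function itself. We write $S=\re\mathcal S$.

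\begin{prop}\label{energy}
We have
\[ \frac\varphi2-g(2g+1)\log\rho=-S+\frac14\tr Y-\frac34\,\sq(M,V)-2|m|^2\,. \]
\end{prop}

Consider the real $1$-forms
\[ \sigma^i{}_j=u^i\,du_j+dU^i{}_j\,,\qquad \sigma=\sigma^j{}_j=d\bigl(\tfrac12|u|^2+T\bigr)\,. \]
They are invariant under the $\gamma_l$, so they are forms on $X\setminus\{o\}$, integrable at $o$. We will compute their energy in two ways. We start with their harmonic parts.

\begin{lem}\label{projection}
The tensor $V$ is alternating. We have $(\sigma_{ij},*du_k)=-V_{ijk}$ and $(\sigma_{ij},du_k)=K_{ijk}$, where
\[ K_{ijk}=\tfrac12(M_{ijk}-M_{jki}+M_{kij})\,. \]
\end{lem}

\begin{proof}
Stokes's theorem and (\ref{jumpU}) give $\int_X\sigma_{ij}\wedge du_k=2\pi V_{ijk}$. By its definition $V$ is antisymmetric in $j,k$. The form $\sigma_{ij}+\sigma_{ji}$ is the differential of a function on $\Sigma$ with constant jumps, and $du_k$ has zero $A$-periods. Hence $V$ is antisymmetric in $i,j$ as well.

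Next, $\sigma^i{}_j\wedge d^cu_k=d\Phi$ with
\[ \Phi=\tfrac12\bigl(u^i\,d^c(u_ju_k)-u_ju_k\,d^cu^i\bigr)+U^i{}_j\,d^cu_k\,. \]
The integral of $\Phi$ over a small circle around $o$ tends to zero. By (\ref{flow}),
\begin{align*}
\dot\Phi={}&\tfrac12\delta^i_l(u_j\,d^cu_k-u_k\,d^cu_j)+\tfrac12Y_{jl}(u_k\,d^cu^i-u^i\,d^cu_k)\\
&+\tfrac12Y_{kl}(u_j\,d^cu^i-u^i\,d^cu_j)+\kappa^i{}_{jl}\,d^cu_k\,.
\end{align*}
So $(\sigma_{ij},du_k)=-\frac12(M_{ijk}+M_{jki}+M_{kji})+M_{ijk}=K_{ijk}$.
\end{proof}

We will use some linear algebra. Write $M=M'+M''$ with $M'=M^{\mathrm{alt}}$. This decomposition is orthogonal, and the cyclic sum of $M''$ is zero. Pairing that sum with $M''$ shows that $M''_{ijk}M''^{jik}=\frac12|M''|^2$. Also $K_{ijk}=\frac12M'_{ijk}-M''_{jki}$. Therefore
\begin{equation}\label{algebra}
M_{ijk}M^{jik}=\tfrac12|M''|^2-|M'|^2\,,\qquad |K|^2=|M''|^2+\tfrac14|M'|^2\,,\qquad K^j{}_{jk}=m_k\,.
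\end{equation}
The tensor $R$ has zero traces. So it is orthogonal to $M-R$, which has zero alternating part and squared norm $2|m|^2/(g-1)$. Hence
\begin{equation}\label{tracefree}
\sq(M,V)=2|M''|^2-|M'|^2+\tfrac43|V|^2=\sq(R,V)+\frac{4|m|^2}{g-1}\,.
\end{equation}

\begin{proof}[Proof of Proposition \ref{energy}]
Let $X_\epsilon$ be the complement of the disk $|z|<\epsilon$, and put
\[ \mathcal E_\epsilon=\frac1{2\pi}\int_{X_\epsilon}\bigl(\sigma_{ij}\wedge*\sigma^{ij}+2\,\sigma\wedge*\sigma\bigr)\,. \]

\emph{First computation.} Define smooth functions on $X$ by
\[ N_{ij}(x)=\int_X\log G(x,\cdot)\,du_i\wedge d^cu_j\,,\qquad P_{ij}(x)=\frac1{2\pi}\int_X\log G(x,\cdot)\,du_i\wedge du_j\,. \]
Since $\frac{\ii}{4\pi}\omega_i\wedge\overline\omega_j=du_i\wedge d^cu_j+\frac{\ii}{2\pi}du_i\wedge du_j$, we have $du^j\wedge d^cu_j=g\mu_X$. So $N$ and $P$ have trace zero with respect to $Y$, and the definition of $\varphi$ reads
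\[ \tfrac12\varphi=(dN_{ij},dN^{ij})+(dP_{ij},dP^{ij})\,. \]
As currents, $d\sigma_{ij}=du_i\wedge du_j$ and $\frac1{2\pi}d{*\sigma_{ij}}=du_i\wedge d^cu_j-Y_{ij}\delta_o$, while $dd^c\log G(\cdot,o)=\delta_o-\mu_X$. By Lemma \ref{projection} the Hodge decomposition of $\sigma_{ij}$ is therefore
\begin{equation}\label{hodge}
\sigma_{ij}=dN_{ij}+*dP_{ij}-Y_{ij}\,d\log G(\cdot,o)+K_{ijk}\,du^k-V_{ijk}\,{*du^k}\,.
\end{equation}
In $\mathcal E_\epsilon$ the cross terms of $d\log G(\cdot,o)$ with $dN$ and $*dP$ vanish, because $N$ and $P$ have trace zero. All other cross terms tend to zero with $\epsilon$, by orthogonality. Since $\int_X\log G(\cdot,o)\,\mu_X=0$, the energy of $d\log G(\cdot,o)$ on $X_\epsilon$ is $-\log(\rho\epsilon)+o(1)$. We find
\begin{equation}\label{first}
\mathcal E_\epsilon=\frac\varphi2-g(2g+1)\log(\rho\epsilon)+|K|^2+|V|^2+2|m|^2+o(1)\,.
\end{equation}

\emph{Second computation.} On $\Sigma$ the integrand of $\mathcal E_\epsilon$ equals
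\begin{align*}
&|u|^2\,du^j\wedge d^cu_j+2u^iu^j\,du_i\wedge d^cu_j+2u_i\,du^j\wedge d^cU^i{}_j\\
&\qquad+dU_{ij}\wedge d^cU^{ij}+4u^j\,du_j\wedge d^cT+2\,dT\wedge d^cT\,.
\end{align*}
The first two terms add up to $\frac14dd^c|u|^4$; this is the reason for the coefficient $2$ in $\mathcal E_\epsilon$. Since $u$ and $U$ are harmonic, the integrand is $d\Phi$, where
\begin{align*}
\Phi={}&\tfrac14d^c|u|^4+u_iu^j\,d^cU^i{}_j+U^i{}_j(u_i\,d^cu^j-u^j\,d^cu_i)\\
&+\tfrac12d^c|U|^2+2|u|^2\,d^cT+d^c(T^2)\,.
\end{align*}
Near $o$ we have $u=O(z)$ and $U^i{}_j=-\delta^i_j\log|z|+O(z)$. So the circle $|z|=\epsilon$, oriented as the boundary of $X_\epsilon$, contributes $-g(2g+1)\log\epsilon+o(1)$.

For the remaining boundary we use (\ref{boundary}). Modulo constant multiples of the forms $d^cU^i{}_j$, the $t$-derivatives of the six terms of $\Phi$ are, in order,
\begin{align*}
&-|u|^2d^cu_l-2u_lu^j\,d^cu_j\,,\\
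&-u^j\,d^cU_{lj}-u_i\,d^cU^i{}_l+u_lu^j\,d^cu_j\,,\\
&u_lu^j\,d^cu_j-|u|^2d^cu_l-U_{lj}\,d^cu^j+U^i{}_l\,d^cu_i+\kappa^i{}_{jl}(u_i\,d^cu^j-u^j\,d^cu_i)\,,\\
&u^j\,d^cU_{lj}+U_{lj}\,d^cu^j\,,\\
&-4u_l\,d^cT+2|u|^2d^cu_l\,,\\
&2T\,d^cu_l+2u_l\,d^cT\,.
\end{align*}
The cubic terms cancel, and so do the terms containing $U_{lj}$. The integral over $A_l$ of what is left is
\[ S_l(t)+\kappa^i{}_{jl}\,[u_i(t),u^j(t)]_{A_l}\,,\qquad S_l(t)=[U^i{}_l(t),u_i(t)]_{A_l}+2[T(t),u_l(t)]_{A_l}\,. \]
By (\ref{flow}) and (\ref{means}), $\dot S_l$ is the sum of a constant and $3Y_{ll}(t-\frac12)$. Hence
\[ \int_0^1S_l(t)\,dt=\tfrac12\bigl(S_l(0)+S_l(1)\bigr)-\tfrac14Y_{ll}\,. \]
The sum of these integrals over $l$ is $S-\frac14\tr Y$, by (\ref{regulator}). By Lemma \ref{reciprocity} and (\ref{means}), the terms with $\kappa$ give $-M_{ijk}M^{kij}=M_{ijk}M^{jik}$. Thus
\begin{equation}\label{second}
\mathcal E_\epsilon=-g(2g+1)\log\epsilon-S+\tfrac14\tr Y-M_{ijk}M^{jik}+o(1)\,.
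\end{equation}
Finally, $|K|^2+M_{ijk}M^{jik}+|V|^2=\frac34\sq(M,V)$ by (\ref{algebra}) and (\ref{tracefree}). Equating (\ref{first}) and (\ref{second}) proves the proposition.
\end{proof}

\begin{cor}\label{phi}
For every compact Riemann surface of genus $g\geq2$,
\[ \varphi=(4g+2)\int_\Sigma\bigl(\tfrac12|u|^2-m_ku^k+T\bigr)\mu_X-2S+\frac12\tr Y-\frac32\,\sq(M,V)-4|m|^2\,. \]
\end{cor}

\begin{proof}
The trace of (\ref{hodge}) shows that $\frac12|u|^2-m_ku^k+T+g\log G(\cdot,o)$ is constant. Its value at $o$ is $g\log\rho$. So the integral in the statement equals $g\log\rho$.
\end{proof}

\section{The biextension metric}

Let $E$ be one of $H$, $\wedge^3H$ and $\wedge^3H/H$, and let $\mathcal J(E)$ be its intermediate jacobian fibration over the Siegel upper half space. We use the polarizations $Q_E$ of \cite{hr}. Thus $Q_H$ is the intersection form, $Q_{\wedge^3H}$ is the determinant pairing, and
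\begin{equation}\label{polarizations}
(g-1)Q_{\wedge^3H}=c^*Q_H+p^*Q_{\wedge^3H/H}\,,
\end{equation}
where $c\colon\wedge^3H\to H$ is the contraction and $p$ is the projection. Let $w_E$ be the $2$-form on $\mathcal J(E)$ which in flat real coordinates is the constant form $Q_E$. All we need about the metrized bundle $\BB$ on $\mathcal J(E)$ is that its first Chern form is $2w_E$ (\cite{hr}, Proposition 7.3; see also \cite{dj}, Section 3).

Identify $H^1=H^1(X,\rr)$ with the space of harmonic forms. Let $\mathsf U\subset H^1$ be the subspace of forms with zero $A$-periods. The $du^j$ are a basis of its integral lattice. We define Lagrangian subspaces $L\subset E^*_\rr$ and $F\subset E^*_\CC$ as follows. For $E=H$ take $L=\mathsf U$ and $F=H^{1,0}$. For $E=\wedge^3H$ take
\[ L=\mathsf U\wedge\mathsf U\wedge H^1\,,\qquad F=H^{1,0}\wedge H^{1,0}\wedge H^1_\CC\,. \]
For $E=\wedge^3H/H$ intersect these with $E^*_\rr$ and $E^*_\CC$. In each case $L_\CC$ and $F$ are the sums of the positive and of the negative weight spaces for the one-parameter subgroup of the symplectic group with weight $1$ on $\mathsf U_\CC$ and weight $-1$ on $H^{1,0}$. So they are complementary, and compatible with the decomposition $\wedge^3H_\rr\cong H_\rr\oplus(\wedge^3H/H)_\rr$.

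The universal cover of a fiber of $\mathcal J(E)$ is $F^*\cong E_\rr$. For $\xi\in E_\rr$, let $\tilde\xi$ be the linear form on $E^*_\CC$ that equals $\xi$ on $L$ and vanishes on $F$. Choose a real symplectic basis $e_\alpha,e^*_\alpha$ of $E^*_\rr$ with $e_\alpha\in L$, and put
\[ \sh_E(\xi)=2\pi\sum_\alpha\xi(e_\alpha)\im\tilde\xi(e^*_\alpha)\,. \]
This does not depend on the basis, and (\ref{polarizations}) gives
\begin{equation}\label{heights}
(g-1)\sh_{\wedge^3H}=c^*\sh_H+p^*\sh_{\wedge^3H/H}\,.
\end{equation}
The following is the usual description of the metric on a theta bundle.

\begin{lem}\label{frame}
On the universal cover of $\mathcal J(E)$, the bundle $\BB$ has a holomorphic frame of norm $\exp(-\sh_E)$. It is unique up to a constant of absolute value one.
\end{lem}

\begin{proof}
The space $F$ has a basis $e^*_\alpha+\sum_{\alpha'}\mathcal N_{\alpha\alpha'}e_{\alpha'}$. The matrix $\mathcal N$ is symmetric and holomorphic on the Siegel space, and $\im\mathcal N$ is invertible since $F\cap\overline F=0$. With $x_\alpha=\xi(e_\alpha)$ and $y_\alpha=\xi(e^*_\alpha)$, the entries of $s=y+\mathcal Nx$ are holomorphic fiber coordinates. We have
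\[ \sh_E=-2\pi\,{}^tx(\im\mathcal N)x=-2\pi\,{}^t(\im s)(\im\mathcal N)^{-1}(\im s)\,. \]
Hence
\[ \partial\sh_E=\pi\ii\,(2\,{}^tx\,ds-{}^tx\,d\mathcal N\,x)=\pi\ii\,\bigl(2\,{}^tx\,dy+d({}^tx\mathcal Nx)\bigr)\,, \]
and $-\frac{\deldelbar}{\pi\ii}\sh_E=2\sum_\alpha dx_\alpha\wedge dy_\alpha=2w_E$. So the metric $\exp(\sh_E)\|\cdot\|$ is flat, and we take a parallel frame of norm one for it.
\end{proof}

\begin{prop}\label{ceresa}
Let $X_o$ be the image of $X$ in its jacobian, with $o$ sent to the origin. The Abel--Jacobi class of $X_o-X_o^-$ has a lift $\xi\in\wedge^3H_\rr$, continuous in $(X,o)$, such that
\[ \sh_{\wedge^3H}(\xi)=\sq(M,V)\,,\qquad \sh_{\wedge^3H/H}(p\xi)=(g-1)\,\sq(R,V)\,. \]
\end{prop}

\begin{proof}
We use Harris's description of this class \cite{ha}, in the following form. Three integral harmonic forms define three homomorphisms from the jacobian to $\rr/\zz$. Their product as differential characters \cite{cs} has the wedge product of the forms as its curvature, and it changes sign under $[-1]$. So the Abel--Jacobi class, evaluated on the wedge product, is twice the value of this character on $X_o$. Take the forms $du^i,du^j,\alpha$ with $i\neq j$ and $\alpha$ integral. The function $u^i$ jumps only along $A_i$, and $u^j$ is single-valued near $A_i$. The resulting number is, modulo $\zz$,
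\begin{equation}\label{harris}
2\int_\Sigma u^i\,du^j\wedge\alpha-\oint_{A_i+A'_i}u^j\alpha\,.
\end{equation}
The overall sign convention is immaterial, since $\sh_E$ is quadratic.

Expression (\ref{harris}) makes sense for all $i,j$ and all real harmonic $\alpha$. By Stokes's theorem, (\ref{jumpU}) and Lemma \ref{reciprocity}, it equals
\[ 2\int_X\sigma^{ij}\wedge\alpha-2\sum_lM^{ij}{}_l\oint_{A_l}\alpha\,. \]
Write $\mathsf a_j=du_j$ and $\mathsf b_j=d^cu_j$. By Lemma \ref{projection}, the values of (\ref{harris}) are
\begin{equation}\label{values}
\xi(\mathsf a_i,\mathsf a_j,\mathsf a_k)=4\pi V_{ijk}\,,\qquad \xi(\mathsf a_i,\mathsf a_j,\mathsf b_k)=2K_{ijk}-2M_{ijk}=Z_{kij}\,,
\end{equation}
where $Z=2M''-M'$. These values have the symmetries of a linear form on $L$. The integral lattice of $L$ is a direct summand of $\wedge^3H^1(X,\zz)$, spanned by the $du^i\wedge du^j\wedge\alpha$. So there is a continuous lift $\xi$ whose restriction to $L$ is (\ref{values}).

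The rest is linear algebra, and we may change basis so that $Y=1$. Then the $\mathsf a_j,\mathsf b_j$ form a symplectic basis, and $\omega_j=\mathsf a_j+2\pi\ii\,\mathsf b_j$. The equations $\tilde\xi(\omega_i,\omega_j,\mathsf a_k)=0$ and $\tilde\xi(\omega_i,\omega_j,\mathsf b_k)=0$ give, in turn,
\[ \tilde\xi(\mathsf b_i,\mathsf b_j,\mathsf a_k)=\frac{V_{ijk}}\pi+\frac{\ii}{2\pi}(Z_{ijk}+Z_{jki})\,,\qquad \im\tilde\xi(\mathsf b_i,\mathsf b_j,\mathsf b_k)=\frac{V_{ijk}}{\pi^2}\,. \]
The vectors dual to $\mathsf a_i\wedge\mathsf a_j\wedge\mathsf a_k$ and $\mathsf a_i\wedge\mathsf a_j\wedge\mathsf b_k$ are $\mathsf b_i\wedge\mathsf b_j\wedge\mathsf b_k$ and $-\mathsf b_i\wedge\mathsf b_j\wedge\mathsf a_k$. Therefore
\[ \sh_{\wedge^3H}(\xi)=\tfrac43|V|^2-\tfrac12Z^{kij}(Z_{ijk}+Z_{jki})=\tfrac43|V|^2+Z_{ijk}Z^{jik}\,. \]
The first identity of (\ref{algebra}), applied to $Z$, gives $Z_{ijk}Z^{jik}=2|M''|^2-|M'|^2$. This proves the first assertion.

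Next, $(c\xi)(\mathsf a_k)=\sum_j\xi(\mathsf a_j,\mathsf b_j,\mathsf a_k)=-Z^j{}_{jk}=-2m_k$. For $\xi'\in H_\rr$ one has $\sh_H(\xi')=\sum_k\xi'(\mathsf a_k)^2$, so $\sh_H(c\xi)=4|m|^2$. The second assertion follows from (\ref{heights}) and (\ref{tracefree}).\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By the definition of $\lambda$,
\[ (8g+4)\lambda=\frac{8(2g+1)}3\cdot\frac\delta8+\frac{4(g-1)}3\cdot\frac\varphi2\,. \]
Insert Propositions \ref{delta} and \ref{energy}. The two multiples of $\log\rho$ cancel, and the coefficient of $|m|^2$ is $\frac43(2g+1)-\frac83(g-1)=4$. Since $\re\tr\tau=-\tr Y$, we obtain
\[ (8g+4)\lambda=-\log|\Xi|-(4g+2)\log\det(2\pi Y)-(g-1)\,\sq(M,V)+4|m|^2\,. \]
By (\ref{tracefree}) this is (\ref{formula}).

Moving $o$ in $\Sigma$ adds constants $r_j$ to the $u_j$. This leaves $V$ unchanged and adds $r_j\delta^i_k-r_k\delta^i_j$ to $M^i{}_{jk}$, so it leaves $R$ unchanged. Small isotopies of the $A_l$ change neither $M$ nor $V$, by (\ref{regulator}) and Lemma \ref{projection}. Hence (\ref{formula}) shows that $\log|\Xi|$ is a function on Teichm\"uller space. Locally on that space we may choose $o$ and $z$ holomorphically. The expression in Definition \ref{defXi} is then holomorphic, by Lemma \ref{existW} and Proposition \ref{delta}. These local functions have the same real part, so they differ by imaginary constants. As Teichm\"uller space is simply connected, they define a global function $\log\Xi$.
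\end{proof}

\begin{proof}[Proof of Theorem \ref{morita}]
The class $p\xi$ of Proposition \ref{ceresa} is a continuous lift of the holomorphic map $\nu$. So it is holomorphic and does not depend on $o$. Let $\mathbf e$ be the pullback along $p\xi$ of the frame of Lemma \ref{frame}. It has the asserted norm. We have $\|\omega_1\wedge\ldots\wedge\omega_g\|^2=\det(2\pi Y)$. Hence by (\ref{formula}), for the isomorphism in the statement, the ratio of the biextension metric to the Hodge metric is $\exp((8g+4)\lambda)$.

This ratio is invariant under the mapping class group. So each mapping class multiplies the isomorphism by a holomorphic function of absolute value one, that is, by a constant. These constants form a character. For $g\geq3$ the mapping class group is perfect \cite{po}, so the character is trivial and the isomorphism descends to $\mm_g$.
\end{proof}

\begin{remark}
The computations can be checked in genus one. Take $X=\CC^*/q^{\zz}$, $o=1$ and $z=w$. Then $M=V=0$ and $S=6\log\prod_{n\geq1}|1-q^n|$. Proposition \ref{energy} gives the known value $\rho=|\eta(q)|^2$, with $\eta$ the Dedekind function. Moreover $|\mathcal C|=|\eta(q)|^3$, and $\Xi$ becomes the discriminant $\eta^{24}$.
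\end{remark}

\section{Totally degenerate curves}

Both $X_q$ and $X_t$ are plumbing families, with necks $\zeta\zeta'=t_e$. For $X_q$ the coordinates are $\zeta_j$ and $1/\zeta_j$, and the parameters are the $q_j$. We take vanishing cycles for the $A_l$; for $X_t$ we use the edges outside a fixed spanning tree. Note that $Y$, $R$ and $V$, and hence $|\Xi|$, depend only on the $A_l$ and not on the $B_l$.

We recall some standard facts (cf. \cite{fay1}, Chapter III). The $\omega_j$ extend to sections of the relative dualizing sheaf over the polydisk. In a neck they have the form
\begin{equation}\label{neck}
\omega_j=\bigl(r+\zeta f_1(\zeta,t)+\zeta'f_2(\zeta',t)\bigr)\,d\zeta/\zeta\,,
\end{equation}
with $r$ an integer and $f_1,f_2$ holomorphic. So an integral across the neck is the sum of $\pm r\log t_e$ and a holomorphic function.

Now cut all necks along $|\zeta|=|t_e|^{1/2}$. On each piece, (\ref{neck}) shows that $u_j$ differs by $O(\|t\|^{1/2})$ from the real part $u^0_j$ of a primitive of the limit form. The same holds for first derivatives, in a metric that is cylindrical on the necks. The area of the pieces, the $u_j$ and the $Y_{jk}$ are all $O(\ell_{\max})$, where $\ell_{\max}=\max_e(-\log|t_e|)$. Consequently,
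\begin{equation}\label{Vapprox}
\text{replacing $u$ by $u^0$ in the definition of $V$ changes it by }O(\|t\|^{1/2}\ell_{\max}^2)\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{rose}]
Take $o=\infty$ and $z=1/x$. The symbols can be computed on fixed small circles: $A_l$ clockwise around $b_l$, and $A'_l$ counterclockwise around $a_l$. At $q=0$ we have $w_j=\log\zeta_j$. This gives the values of $Y$ and $M$.

By (\ref{Vapprox}), $V_{ijk}$ equals $\frac1{2\pi}\int_{\PP^1}u^0_i\,du^0_j\wedge du^0_k$ up to the stated error. Indeed, the boundary terms and the omitted disks contribute $O(\|q\|^{1/2}\ell_{\max}^2)$. The identity $dD(x)=\log|x|\,d\arg(1-x)-\log|1-x|\,d\arg x$ implies
\[ \frac1{2\pi}\,d\log|x-x_j|\wedge d\log|x-x_k|=-\frac12\,dd^cD\left(\frac{x-x_j}{x_k-x_j}\right). \]
Since $dd^cu^0_i=\delta_{a_i}-\delta_{b_i}$, the formula for $V$ follows.

We turn to $S$. The group $H^1(\omega(o))$ also vanishes on the nodal fiber. So the Cousin problem of Lemma \ref{existW}, with jumps along the fixed circles $A_l$, has a solution that is holomorphic in $q$ across $q=0$. At $q=0$ it gives a form on $\PP^1$ with at most simple poles at $\infty$ and the $a_l,b_l$, whose residues are prescribed by (\ref{defW}). Hence in the limit
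\[ U^i{}_j=\tfrac12\delta^i_j\log|(x-a_j)(x-b_j)|\,. \]
Put $\Pi_{jk}=|(a_j-a_k)(a_j-b_k)(b_j-a_k)(b_j-b_k)|$ and $\Pi=\prod_{j<k}\Pi_{jk}$. For a single index $j$, the limit of $\re\langle W^j{}_j,w_l\rangle_l$ is $\frac14\log\Pi_{jl}$ if $j\neq l$, and $\log|a_l-b_l|$ if $j=l$. Therefore
\begin{equation}\label{limitS}
S=3\sum_l\log|a_l-b_l|+\log\Pi+O(\|q\|)\,.
\end{equation}

It remains to compute $\mathcal C$. The vector $v$ extends holomorphically to $q=0$, because its real part $-m$ is the real part of a function that does. We have
\[ \Theta(v+s)=\prod_jq_j^{1/8}\cdot\bigl(\Theta_0(s)+O(\|q\|)\bigr)\,, \]
where $\Theta_0$ is the limit of the $2^g$ terms with $n\in\{\pm\frac12\}^g$. Consider also
\[ \mathcal D(s)=\det\bigl(a_j^k\,e^{s_j/2}-b_j^k\,e^{-s_j/2}\bigr)_{1\leq j\leq g,\ 0\leq k\leq g-1}\,, \]
in which $k$ is an exponent. Up to the factor $\prod_je^{-s_j/2}$, both $\Theta_0$ and $\mathcal D$ are polynomials of degree one in each $e^{s_j}$.

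Both vanish at the points $s=-w(x_1)-\cdots-w(x_{g-1})$, which fill a set of dimension $g-1$. For $\Theta_0$ this follows from the choice of $v$. For $\mathcal D$, the coefficients of the polynomial $\prod_r(x_r-x)$ lie in the kernel of the matrix. The polynomial $\Theta_0$ is irreducible. Indeed, a factorization would divide the variables into two groups, and would force $q_{jk}=1$ for $j,k$ in different groups. This is impossible for distinct points. So $\Theta_0=\gamma\mathcal D$ for a constant $\gamma$. Comparing the products of the two coefficients with $n=\pm(\frac12,\ldots,\frac12)$, we find
\[ \prod_{j<k}|q_{jk}|^{1/2}=|\gamma|^2\prod_{j<k}|a_j-a_k|\,|b_j-b_k|\,, \]
that is, $|\gamma|=\Pi^{-1/4}$.

Let $d_k$ be the column vector $(a_j^k-b_j^k)_j$, so that $d_0=0$. At $q=0$ we have $\mathrm{Wr}=\pm\det(d_1,\ldots,d_g)$, and
\[ \mathcal D(w(x))=\frac{\det(x\,d_k-d_{k+1})_{0\leq k\leq g-1}}{\prod_j\sqrt{(x-a_j)(x-b_j)}}=\frac{\pm\mathrm{Wr}}{\prod_j\sqrt{(x-a_j)(x-b_j)}}\,. \]
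The assertion about $\Xi$ is invariant under M\"obius transformations, so we may assume that $\mathrm{Wr}\neq0$. Then
\begin{equation}\label{limitC}
\log|\mathcal C|=\frac18\sum_j\log|q_j|-\frac14\log\Pi+O(\|q\|)\,.
\end{equation}
Inserting (\ref{limitS}) and (\ref{limitC}) in Definition \ref{defXi} gives
\[ \log|\Xi|=g\sum_j\log|q_j|+4(g-1)\sum_j\log|a_j-b_j|-2\log\Pi+O(\|q\|)\,. \]
Since $|q_{jk}-2+q_{jk}^{-1}|=|a_j-b_j|^2|a_k-b_k|^2/\Pi_{jk}$, this is the stated formula. All constructions depend holomorphically on the $a_j$ and $b_j$, which gives the local uniformity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trivalent}]
We first estimate $V$. On each piece, $u^0_j$ is a linear combination of $1$, $\log|x|$ and $\log|1-x|$. Complex conjugation preserves the piece, each of its boundary circles and these functions, and it reverses orientations. So all integrals in the definition of $V$ vanish for $u^0$. By (\ref{Vapprox}),
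\[ V=O(\|t\|^{1/2}\ell_{\max}^2)\,. \]

Call a function on the punctured polydisk \emph{tame} if it is the sum of a linear form in the $\ell_e$ and of $\re f$, with $f$ holomorphic on the polydisk. We call $\re f(0)$ its constant term. Choose $o$ to be a fixed point on one of the spheres. By (\ref{neck}), the entries of $Y$ are tame, and the determinant of their linear parts is $\Psi_\Gamma(\ell)$ by the matrix-tree theorem. The $M^i{}_{jk}$ and $R^i{}_{jk}$ are tame as well, since the symbols can be computed on fixed circles.

The function $\log|\Xi|$ is single-valued and pluriharmonic. So it has the required shape, with $f$ holomorphic on the punctured polydisk. Let one variable $t_e$ tend to zero while the others stay fixed. By (\ref{formula}) and the continuity of (\ref{dJS}), $\re f$ is bounded by a power of $\ell_e$. Hence the Laurent series of $f$ contains no negative powers of $t_e$, and $\log|\Xi|$ is tame.

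We claim that $Y$, $R$ and $\log|\Xi|$ have constant term zero. Write $t'$ for the parameters of the edges in the spanning tree, and $t_1,\ldots,t_g$ for the others. Gluing along the tree produces one sphere with $2g$ marked points $a_j,b_j$. The remaining gluing maps are M\"obius transformations of this sphere. As $t_j\to0$, the fixed points of the $j$-th map tend to $a_j$ and $b_j$, and its multiplier is asymptotic to $t_j/c_j$, where
\[ c_j=-(a_j-b_j)^2\,\frac{d\zeta}{dx}(a_j)\,\frac{d\zeta'}{dx}(b_j)\,. \]
Fix $t'$, let $t_1,\ldots,t_g\to0$, and discard the multiples of $\log|t_j|$. By Theorem \ref{rose}, the limits of $Y$, $R$ and $\log|\Xi|$ are linear combinations of the $\log|c_j|$ and of logarithms of absolute values of cross-ratios of marked points.

All changes of coordinate on the tree are products of matrices in $\mathrm{GL}_2(\zz)$ and of matrices $\left(\begin{smallmatrix}0&t_e\\1&0\end{smallmatrix}\right)$. Their determinants are monomials in $t'$, up to sign. Represent each marked point by the vector $(0,1)$ in its own coordinate, and transport this vector along the tree. By induction on the length of the path, in the coordinate belonging to any other marked point it becomes $\pm(1,0)$ or $\pm(1,1)$ modulo $t'$. So the determinant of any two such vectors is $\pm1+O(\|t'\|)$ times a monomial. The same then holds for the cross-ratios and for the $c_j$, with Laurent monomials. This proves the claim.

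Thus $Y$, $R$ and $\log|\Xi|$ agree with their linear parts up to $O(\|t\|)$. The form $\sq(R,0)$ is homogeneous of degree $2$ in the $R^i{}_{jk}$ and of degree $-1$ in $Y$. Formula (\ref{formula}) now gives
\[ \lambda(X_t)=\Lambda(\ell)-\frac12\log\bigl((2\pi)^g\,\Psi_\Gamma(\ell)\bigr)+O(\|t\|\,\ell_{\max}^4)\,, \]
where $\Lambda$ is a rational function, homogeneous of degree one. Restrict to arcs $t_e=s^{n_e}$ with positive integers $n_e$. The continuity of (\ref{dJS}) shows that $\Lambda(n)=\lambda(\Gamma,n)$. By homogeneity and continuity, $\Lambda(\ell)=\lambda(\Gamma,\ell)$ for all $\ell$.
\end{proof}

\end{document}
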